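\documentclass[10pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathbb X}
\newcommand{\LL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathsf T}
\newcommand{\D}{\mathsf D}
\newcommand{\F}{\mathsf F}
\newcommand{\M}{\mathsf M}
\newcommand{\Sc}{\mathsf S}
\newcommand{\Lin}{\mathsf L}
\newcommand{\Alg}{\mathsf{ALG}}
\newcommand{\Mod}{\mathsf{MOD}}
\newcommand{\Poly}{\text{-}\mathsf{POLY}}
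\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ax}[1]{\textup{\textbf{[#1]}}}

\title{A Recognition Theorem for the Tangent Categories\\ of Algebras over an Operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The algebras over an operad form a tangent category, and so does the opposite category. Ikonicoff, Lanfranchi and Lemay, who proved this, asked which tangent categories arise in this way. We answer their question over every commutative ring. A tangent category is the opposite of the category of algebras over an operad if and only if it is affine, its coordinate functions have vanishing finite differences of high order, and it satisfies Hadamard's lemma with only the obvious relations. The operad is recovered from the tangent structure, uniquely up to Morita equivalence. Replacing Hadamard's lemma by Poincar\'e's lemma characterizes, among tangent categories with a zero object, the divided power algebras over an operad. We obtain the corresponding theorems for Cartesian differential categories, and characterize the coCartesian differential monads of operads. The main step is to show that Taylor expansions terminate. In positive characteristic this does not follow by induction on the degree, and we deduce it from a compactness argument in the ring of integer-valued polynomials.
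\end{abstract}

\tableofcontents

\section{Introduction}

A tangent category is a category with an endofunctor $\T$ that obeys the formal rules of the tangent bundle of a manifold. The notion is due to Rosick\'y \cite{Ros}, and its modern theory to Cockett and Cruttwell \cite{CC14}. The part of Euclidean spaces is played by the differential objects. Maps between these can be differentiated, and they form a Cartesian differential category in the sense of \cite{BCS}.

Operads are a large source of examples. For an operad $\P$ in modules over a commutative ring, Ikonicoff, Lanfranchi and Lemay \cite{ILL} constructed tangent structures on the category $\Alg_\P$ of $\P$-algebras and on its opposite, with respective tangent bundles
\[ \T(A)=A\ltimes A, \qquad\qquad \T^\circ(A)=\mathsf{Free}_A(\Omega_A). \]
For the commutative operad the second is the tangent category of affine schemes, and in general it serves as algebraic geometry relative to $\P$. Later work has described its differential bundles \cite{Lan}, classified the representable tangent structures on affine schemes \cite{LL}, and constructed tangent structures for commutative divided power algebras \cite{Iko25}.

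The converse problem is posed in \cite[Section 5(iii)]{ILL}: from which tangent categories and Cartesian differential categories can an operad be built, and exactly which tangent categories are equivalent to $\Alg_\P$ or $\Alg_\P^{op}$? The aim of this paper is to solve that problem.

We call a tangent category \emph{affine} if it is complete, $\T$ preserves limits, and there is a differential object $G$ such that taking $G$-valued functions reflects isomorphisms and preserves sifted colimits (Definition \ref{def:affine}). This is Lawvere's condition for the opposite category to be a variety, with the added demand that the generator be a differential object. It also holds for $\mathcal C^\infty$-rings and restricted Lie algebras, so it does not single out operads. That is done by familiar statements of calculus about maps between powers of $G$, with parameters allowed (Definition \ref{def:axioms}):
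\begin{description}
\item[\ax{FD}] Every map has vanishing finite differences of some order.
\item[\ax{H.1}] If $f(0)=0$, then $f(x)=\omega(x;x)$ for some $\omega(x;y)$ linear in $y$.
\item[\ax{H.2}] If $\omega(x;x)=0$, then $\omega(x;y)=\beta(x;y,x)-\beta(x;x,y)$ for some $\beta(x;y,z)$ linear in $y$ and in $z$.
\item[\ax{P.1}] A map with zero derivative is constant.
\item[\ax{P.2}] A closed $1$-form is exact.
\end{description}
Thus \ax{H.1} is Hadamard's lemma, \ax{H.2} describes its ambiguity, and the last two are Poincar\'e's lemma in degrees $0$ and $1$. None of the five depends on the choice of $G$.

Fresse \cite{Fre00} attaches three monads to an operad with $\P(0)=0$. The usual one is built from coinvariants of the symmetric groups. The monad $\Gamma\P$ of divided power algebras is built from invariants, and $\Lambda\P$ is the image of the norm map between the two. Our main result (Theorem \ref{thm:main}) recognizes all three.

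\begin{mainthm}
Let $\X$ be a Cartesian Rosick\'y tangent category.
\begin{enumerate}[{\em (i)}]
\item $\X$ is equivalent to $\Alg_\P^{op}$ for some operad $\P$ if and only if it is affine and satisfies \ax{FD}, \ax{H.1} and \ax{H.2}.
\item $\X$ is equivalent to $\Alg_{\Gamma\P}^{op}$ for some operad with $\P(0)=0$ if and only if it is affine, has a zero object, and satisfies \ax{FD}, \ax{P.1} and \ax{P.2}.
\item $\X$ is equivalent to $\Alg_{\Lambda\P}^{op}$ for some operad with $\P(0)=0$ if and only if it is affine, has a zero object, and satisfies \ax{FD}, \ax{H.1} and \ax{P.1}.
\end{enumerate}
In each case one can take for $\P(n)$ the group of maps $G^n\to G$ that are linear in each variable.
\end{mainthm}

No assumption of characteristic, flatness or finite generation is made. The tangent structures in (ii) are constructed along the way; their existence for a general operad is raised as a problem in \cite[Section 6.1]{Iko25}. We also characterize the tangent categories $\Alg_\P$ themselves (Corollary \ref{cor:algebraic}) and the monads of operads (Corollary \ref{cor:monad}), and we decide when two operads give equivalent tangent categories (Corollary \ref{cor:morita}). Over an uncountable field, \ax{FD} is automatic when the spaces of functions have countable dimension (Proposition \ref{prop:auto}). Since the axioms are intrinsic, they also give negative results. For instance, the tangent categories of $\mathcal C^\infty$-rings, of restricted Lie algebras, and of Lie algebras in characteristic $2$ are not equivalent to that of any operad (Section \ref{sec:examples}).

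The difficulty lies in (i). The axioms \ax{H.1} and \ax{H.2} give each map a unique Taylor expansion with coefficients in the coinvariants of the operad, and one must show that the expansion terminates with zero remainder. It is natural to try induction on the degree, but division by $x$ can raise the degree by an arbitrary amount. Over $\mathbb F_p$ the map $x^{p^r}$ is additive, whereas $x^{p^r-1}$ has nonzero differences of order $r(p-1)$. Instead we show that the series $f((1+t)x)$ makes sense, and read it as a measure on the spectrum of the ring of integer-valued polynomials. Finite degree confines its support to weights in $\N$. The $n$th Taylor remainder is then supported in weights at least $n$, and compactness forces some remainder to vanish.

Several ideas come from earlier work. In characteristic zero the passage from polynomial to multilinear operations is classical polarization, which underlies the relation between Lazard's analyseurs and operads \cite{Laz,Fre98}. Taylor polynomials in Cartesian differential categories with rational scalars are studied in \cite{Lem}. The new content here is therefore mainly in positive and mixed characteristic. For operads of sets, the corresponding recognition problem is treated by Joyal \cite{Joy} and by Szawiel and Zawadowski \cite{SZ}, with different methods. Hadamard's lemma was taken as an axiom for extensions of the theory of commutative rings by Dubuc and Kock \cite{DK}, and Poincar\'e's lemma appears in the study of antiderivatives in differential categories \cite{Ehr,CLint}. Finite degree in our sense goes back to Eilenberg and Mac~Lane \cite{EM}, and the reading of power series as measures rests on Mahler's expansions \cite{Mah}.

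\medskip
\textbf{Outline:} Section \ref{sec:affine} reduces the problem to one about Cartesian differential categories. Section \ref{sec:taylor} develops Taylor expansions in an arbitrary such category and proves that they terminate. Section \ref{sec:recognition} contains the recognition theorems, their consequences, and examples. Section \ref{sec:future} lists some remaining questions.

\medskip
\textbf{Conventions:} Categories are locally small and composition is written $g\circ f$. Operads are symmetric and have one colour \cite{LV}. We write $\Sigma(n)$ for the symmetric group. Unadorned tensor products are over $\Z$. Our terminology for tangent categories is that of \cite[Section 2]{ILL}, so a Rosick\'y tangent category is one with negatives. An \textbf{equivalence} of tangent categories is a strong tangent morphism whose underlying functor is an equivalence. For Lawvere theories and sifted colimits, see \cite{ARV}.

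\section{Affine Tangent Categories}\label{sec:affine}

This section fixes our notation for derivatives and shows that an affine tangent category is determined by a Cartesian differential category with one generating object.

\subsection{Cartesian Differential Categories}

All our Cartesian differential categories have negatives, that is, their homsets are Abelian groups. We number the axioms \ax{CD.1} to \ax{CD.7} as in \cite{BCS}, put the linear argument of $\D[f]$ second, and write maps with variables, as the term calculus of \cite[Section 4]{BCS} permits. The \textbf{partial derivative} of $f(w,x): C\times A\to B$ is
\[ \partial_x f(w,x;y):=\D[f]\big((w,x),(0,y)\big), \]
and $f$ is \textbf{linear in} $x$ if $\partial_xf(w,x;y)=f(w,y)$. A map that is linear in $x$ is additive in $x$. The converse fails, as $x^p$ shows in characteristic $p$.

We use the following standard facts \cite{BCS,CS,GL}. Partial derivatives commute, satisfy the chain rule, and sum to $\D[f]$. The iterated derivative $\partial_x^nf(w,x;y_1,\dots,y_n)$ is symmetric in the $y_i$ and linear in each. Finally, there is Fa\`a di Bruno's formula
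\begin{equation}\label{eq:faa}
\partial^n(g\circ f)(x;y_1,\dots,y_n)=\sum_{J_1|\cdots|J_k}\partial^kg\big(f(x);\partial^{|J_1|}f(x;y|_{J_1}),\dots,\partial^{|J_k|}f(x;y|_{J_k})\big),
\end{equation}
where the sum is over unordered partitions of $\{1,\dots,n\}$ into nonempty blocks and $y|_J=(y_i)_{i\in J}$.

The \textbf{linearization} of $f$ in $x$ is $\Lin_xf(w,x):=\partial_xf(w,0;x)$; see \cite{CLlin}.

\begin{lemma}\label{lem:lin}
In a Cartesian differential category:
\begin{enumerate}[{\em (i)}]
\item $\Lin_x$ is an additive idempotent whose image consists of the maps linear in $x$. It kills the maps that do not depend on $x$.
\item $\Lin_x$ commutes with substituting terms free of $x$ for the other variables. If $y$ is another variable, then $\Lin_x$ commutes with $\partial_y$ and $\Lin_y$, and so preserves linearity in $y$.
\item $\partial^n_xf(w,x;y_1,\dots,y_n)=\Lin_{y_1}\cdots\Lin_{y_n}f(w,x+y_1+\dots+y_n)$.
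\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \ax{CD.1}, \ax{CD.6} and the definition of linearity. Part (ii) follows from the chain rule and the commutation of partial derivatives. The chain rule also gives $\Lin_yf(w,x+y)=\partial_xf(w,x;y)$, and iterating yields (iii).
\end{proof}

\subsection{Differential Theories and their Algebras}

\begin{definition}
A \textbf{differential theory} is a Cartesian differential category $\LL$ whose objects are the powers $G^n$, $n\in\N$, of an object $G$. A \textbf{morphism} of differential theories is a functor that sends $G^n$ to $G^n$ and preserves projections, sums and $\D$. The theory is \textbf{reduced} if the only map $G^0\to G$ is zero.
\end{definition}

In particular $\LL$ is a Lawvere theory. Let $\Alg_\LL$ be its category of algebras: sets $A$ with an operation $A^n\to A$ for each $f: G^n\to G$, compatibly with projections and composition. Every algebra is an Abelian group. Define $\T(A)$ to be the set $A\times A$ with the operations
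\[ f\big((a_1,b_1),\dots,(a_n,b_n)\big):=\big(f(\vec a),\D[f](\vec a,\vec b)\big), \]
and consider the maps
\begin{equation}\label{eq:structure}
\begin{gathered}
p(a,b)=a,\qquad z(a)=(a,0),\qquad s(a,b,b')=(a,b+b'),\qquad n(a,b)=(a,-b),\\
l(a,b)=(a,0,0,b),\qquad c(a,b,a',b')=(a,a',b,b').
\end{gathered}
\end{equation}
That these form a tangent structure is known \cite[Section 2.1]{CC18}; we recall the argument.

We also use the adjoint construction of \cite[Proposition 5.17]{CC14}; see \cite[Section 2.2]{ILL}. If all the pullback powers $\T_n$ of a tangent structure have left adjoints, then the left adjoint $\T^\circ$ of $\T$, with the mates of the structure maps, is a tangent structure on the opposite category. Performing the construction twice returns the original structure.

\begin{lemma}
The maps \eqref{eq:structure} make $\Alg_\LL$ a Cartesian Rosick\'y tangent category with adjoint tangent structure. Hence $(\Alg_\LL^{op},\T^\circ)$ is a Cartesian Rosick\'y tangent category.
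\end{lemma}
\begin{proof}
By \ax{CD.3} to \ax{CD.5}, $\T(A)$ is an algebra. Clearly $p$ is a homomorphism, and so are $z$, $s$ and $n$ by \ax{CD.2}. The operation $f$ on $\T^2(A)$ sends $(a,b,a',b')$ to
\[ \big(f(a),\ \partial f(a;b),\ \partial f(a;a'),\ \partial^2f(a;b,a')+\partial f(a;b')\big), \]
so $l$ and $c$ are homomorphisms. The forgetful functor to Abelian groups is faithful, creates limits, and carries these maps to the biproduct tangent structure \cite[Lemma 3.1.1]{ILL}. This gives the axioms. Each $\T_n$ preserves limits and filtered colimits in the locally presentable category $\Alg_\LL$, and so has a left adjoint.
\end{proof}

From now on $\Alg_\LL^{op}$ carries this tangent structure.

\begin{example}\label{ex:poly}
Let $\P$ be an operad over a commutative ring $R$. The differential theory $\P\Poly$ of \cite[Section 4.2]{ILL} has as maps $G^a\to G$ the elements of the free $\P$-algebra on $a$ generators, namely
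\[ \Sc(\P,V)=\bigoplus_{n\ge0}\big(\P(n)\otimes V^{\otimes n}\big)_{\Sigma(n)},\qquad V=\Z^a. \]
The derivative replaces one variable of a monomial by its differential, in all possible ways. The algebras of this theory are the $\P$-algebras and $\T(A)=A\ltimes A$, so we recover the two tangent categories of \cite[Theorems 4.3.3 and 4.4.4]{ILL}. The displayed formula does not involve $R$. Thus these tangent categories do not change if $\P$ is regarded as an operad over $\Z$.
\end{example}

\subsection{Coordinate Objects}

Let $\X$ be a Cartesian Rosick\'y tangent category. A differential object $A$ comes with an isomorphism $\langle p,\hat p\rangle:\T(A)\to A\times A$. The differential objects are closed under finite products, and they form a Cartesian differential category with $\D[f]=\hat p\circ\T(f)\circ\langle p,\hat p\rangle^{-1}$. Under the isomorphisms $\langle p,\hat p\rangle$, the tangent structure maps at a differential object are given by \eqref{eq:structure}. For these facts see \cite[Theorems 4.11 and 4.12]{CC14} and \cite[Section 3]{CC18}. So the powers of a differential object $G$ form a differential theory $\LL_G$.

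\begin{definition}\label{def:affine}
A \textbf{coordinate object} of $\X$ is a differential object $G$ such that the functor $\X(-,G):\X^{op}\to\mathsf{SET}$ reflects isomorphisms and preserves sifted colimits. We say that $\X$ is \textbf{affine} if it is complete, $\T$ preserves small limits, and $\X$ has a coordinate object.
\end{definition}

\begin{proposition}\label{prop:affine}
\begin{enumerate}[{\em (i)}]
\item For a differential theory $\LL$, the tangent category $\Alg_\LL^{op}$ is affine. The free algebra on one generator is a coordinate object, and its theory is $\LL$.
\item If $\X$ is affine and $G$ is a coordinate object, then $\X\simeq\Alg_{\LL_G}^{op}$ as tangent categories.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The category $\Alg_\LL$ is cocomplete, and the left adjoint $\T^\circ$ preserves colimits. The free algebra $F(n)$ represents $A\mapsto A^n$, so $\T^\circ F(n)$ represents $A\mapsto (A\times A)^n$. The Yoneda lemma identifies $\T^\circ F(n)$ with $F(2n)$, the action of $\T^\circ$ on a map $f$ of $\LL$ with $\langle f\circ\pi_1,\D[f]\rangle$, and the adjoint structure maps with \eqref{eq:structure}. So $G^n\mapsto F(n)$ is a fully faithful strong Cartesian tangent morphism $\LL\to\Alg_\LL^{op}$. Hence $F(1)$ is a differential object with theory $\LL$. It represents the underlying set functor, which reflects isomorphisms and preserves sifted colimits.

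(ii) Put $\mathcal O=\X(-,G)$. This functor has the left adjoint $I\mapsto G^I$, reflects isomorphisms, and preserves reflexive coequalizers, so it is monadic. The monad preserves filtered colimits and its Lawvere theory is $\LL_G$. Therefore $\mathcal O:\X^{op}\to\Alg_{\LL_G}$ is an equivalence of categories.

In particular $\X^{op}$ is locally presentable. Each $\T_n$ preserves limits in $\X$, and so has a left adjoint. Write $\T^!$ for the left adjoint of $\T$, which gives the adjoint tangent structure on $\X^{op}$. We have natural bijections
\[ \mathcal O(\T^!X)\cong\X(X,\T G)\cong\mathcal O(X)\times\mathcal O(X). \]
An operation $f:G^n\to G$ acts on the middle term by composition with $\T(f)$, hence on the right by $\langle f\circ\pi_1,\D[f]\rangle$. So $\mathcal O(\T^!X)\cong\T\mathcal O(X)$ as algebras.

By the definition of mates, $\mathcal O$ sends each adjoint structure map to composition with the component at $G$ of the original structure map. These components are given by \eqref{eq:structure}. (The order in which the two adjunctions are applied to $\T^2G\cong G^4$ only interchanges the middle coordinates, and this does not affect the formulas for $l$ and $c$.) Thus $\mathcal O$ is an equivalence of tangent categories $(\X^{op},\T^!)\simeq(\Alg_{\LL_G},\T)$. Passing to adjoint tangent structures proves the claim.
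\end{proof}

Different coordinate objects are related by linear maps.

\begin{lemma}\label{lem:retract}
If $G$ and $G'$ are coordinate objects of an affine tangent category, then for some $n$ there are linear maps $i:G'\to G^n$ and $r:G^n\to G'$ with $r\circ i=1_{G'}$.
\end{lemma}
\begin{proof}
In $\X^{op}\simeq\Alg_{\LL_G}$, the object $G'$ is a sifted colimit of finitely generated free algebras. The functor it represents preserves this colimit, so its identity factors through one of them. This gives maps $i_0:G'\to G^n$ and $r_0:G^n\to G'$ in $\X$ with $r_0\circ i_0=1$. Put $i(y)=\D[i_0](0,y)$ and $r(y)=\D[r_0](i_0(0),y)$. These maps are linear, and $r\circ i=1$ by the chain rule.
\end{proof}

\section{Taylor Expansions in Cartesian Differential Categories}\label{sec:taylor}

In this section we work in an arbitrary Cartesian differential category with negatives. We state the five axioms and show that they determine all maps in terms of the multilinear ones. The central result is Theorem \ref{thm:hadamard}.

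\subsection{The Hadamard and Poincar\'e Axioms}

Fix objects $C$, $A$, $B$, and think of $C$ as an object of parameters. An \textbf{$n$-form} is a map
\[ \rho(w,x;y_1,\dots,y_n):C\times A\times A^n\to B \]
that is linear in each $y_i$. No symmetry is required. Let $\F_n=\F_n(C,A,B)$ be the group of $n$-forms, and let $\M_n\subseteq\F_n$ be the subgroup of those that do not depend on $x$. The group $\Sigma(n)$ acts on both by permuting the $y_i$. Setting $x=0$ is an equivariant projection $\F_n\to\M_n$, written $\rho\mapsto\rho|_0$.

Differentiation in $x$ gives $\partial:\F_n\to\F_{n+1}$. Contraction with the Euler vector field gives $\iota:\F_{n+1}\to\F_n$, where
\[ (\iota\rho)(w,x;y_1,\dots,y_n):=\rho(w,x;y_1,\dots,y_n,x). \]
Note that $(\iota\rho)|_0=0$. Write $\theta$ for the transposition of the last two linear variables of a form.

A map $f(w,x)$ has \textbf{additive degree at most $d$} in $x$ if
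\begin{equation}\label{eq:degree}
\sum_{J\subseteq\{0,\dots,d\}}(-1)^{|J|}f(w,x+y_J)=0,\qquad\text{where } y_J:=\sum_{i\in J}y_i,
\end{equation}
as a map of the independent variables $w,x,y_0,\dots,y_d$. A map of finite additive degree in all its variables together also has finite additive degree in $x$ alone.

\begin{definition}\label{def:axioms}
The following axioms are required for all objects $C$, $A$, $B$.
\begin{description}
\item[\ax{FD}] Every map has finite additive degree.
\item[\ax{H.1}] If $f\in\F_0$ and $f|_0=0$, then $f=\iota\omega$ for some $\omega\in\F_1$.
\item[\ax{H.2}] If $\omega\in\F_1$ and $\iota\omega=0$, then $\omega=\iota(1-\theta)\beta$ for some $\beta\in\F_2$.
\item[\ax{P.1}] If $f\in\F_0$ and $\partial f=0$, then $f=f|_0$.
\item[\ax{P.2}] If $\omega\in\F_1$ and $(1-\theta)\partial\omega=0$, then $\omega=\partial f$ for some $f\in\F_0$.
\end{description}
\end{definition}

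The two pairs of axioms assert the exactness of a Koszul sequence and of a de Rham sequence:
\[ \F_2\xrightarrow{\ \iota(1-\theta)\ }\F_1\xrightarrow{\ \iota\ }\F_0\longrightarrow\M_0\longrightarrow0,
\qquad
0\longrightarrow\M_0\longrightarrow\F_0\xrightarrow{\ \partial\ }\F_1\xrightarrow{\ (1-\theta)\partial\ }\F_2. \]
They control the two comparison maps
\[ \bigoplus_{n\ge0}(\M_n)_{\Sigma(n)}\xrightarrow{\ \sigma\ }\F_0\xrightarrow{\ \tau\ }\prod_{n\ge0}\M_n^{\Sigma(n)},
\qquad \sigma[\mu]:=\iota^n\mu,\qquad \tau_nf:=(\partial^nf)|_0. \]

\subsection{Existence and Uniqueness of Taylor Expansions}

The Hadamard axioms extend to forms of higher order.

\begin{lemma}\label{lem:param}
\begin{enumerate}[{\em (i)}]
\item Assume \ax{H.1}. If $\rho\in\F_n$ and $\rho|_0=0$, then $\rho\in\iota\F_{n+1}$.
\item Assume \ax{H.2}. If $\rho\in\F_{n+1}$ and $\iota\rho=0$, then $\rho\in\iota(1-\theta)\F_{n+2}$.
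\end{enumerate}
\end{lemma}
\begin{proof}
Apply the axiom with $(w,y_1,\dots,y_n)$ as parameters, and then apply $\Lin_{y_1}\cdots\Lin_{y_n}$ to the resulting equation. By Lemma \ref{lem:lin}, this operator fixes $\rho$, commutes with $\iota$ and $\theta$, and turns the map supplied by the axiom into a form.
\end{proof}

For a $\Sigma(n)$-module $U$, let $I_nU$ be the subgroup generated by the elements $(1-g)u$ with $g\in\Sigma(n)$. Thus $U_{\Sigma(n)}=U/I_nU$.

\begin{lemma}\label{lem:kernel}
Assume \ax{H.1} and \ax{H.2}. If $\rho\in\F_n$ and $\iota^n\rho=0$, then
\[ \rho\in I_n\F_n+\iota(I_{n+1}\F_{n+1}). \]
In particular $\rho|_0\in I_n\M_n$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. Suppose the statement holds for $n$, and let $\rho\in\F_{n+1}$ satisfy $\iota^{n+1}\rho=0$. Applying it to $\iota\rho$ gives
\[ \iota\rho=\alpha+\iota\beta,\qquad \alpha=\sum_j(1-g_j)\alpha_j,\qquad \beta\in I_{n+1}\F_{n+1}, \]
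with $g_j\in\Sigma(n)$ and $\alpha_j\in\F_n$. Setting $x=0$ shows that $\alpha|_0=0$, so we may replace each $\alpha_j$ by $\alpha_j-\alpha_j|_0$. Then $\alpha_j=\iota\alpha_j'$ by Lemma \ref{lem:param}(i). The $g_j$ commute with $\iota$, so $\alpha=\iota\alpha'$, where $\alpha'=\sum_j(1-g_j)\alpha'_j$ lies in $I_{n+1}\F_{n+1}$. Now $\iota(\rho-\alpha'-\beta)=0$, and Lemma \ref{lem:param}(ii) gives $\rho-\alpha'-\beta\in\iota(I_{n+2}\F_{n+2})$.
\end{proof}

\begin{definition}
A \textbf{Taylor expansion} of $f\in\F_0$ is a sequence $\mu_k\in\M_k$, $k\geq 0$, such that for every $n$ there is a \textbf{remainder} $\rho_n\in\F_n$ with
\begin{equation}\label{eq:taylor}
f=\sum_{k<n}\iota^k\mu_k+\iota^n\rho_n.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:taylor}
If \ax{H.1} holds, every map has a Taylor expansion. If \ax{H.2} also holds, the classes $[\mu_k]\in(\M_k)_{\Sigma(k)}$ are uniquely determined by $f$, and $\sigma$ is injective.
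\end{proposition}
\begin{proof}
Put $\rho_0=f$. Given $\rho_k$, put $\mu_k=\rho_k|_0$ and use Lemma \ref{lem:param}(i) to choose $\rho_{k+1}$ with $\rho_k-\mu_k=\iota\rho_{k+1}$. This gives \eqref{eq:taylor}.

For uniqueness we may take $f=0$. Suppose that $[\mu_j]=0$ for all $j<k$. Then $\iota^j\mu_j=0$ for these $j$, and \eqref{eq:taylor} with $n=k+1$ reads $\iota^k(\mu_k+\iota\rho_{k+1})=0$. By Lemma \ref{lem:kernel}, $\mu_k\in I_k\M_k$. Lastly, a finitely supported sequence $(\mu_k)$ is a Taylor expansion of $\sum_k\iota^k\mu_k$, so uniqueness implies that $\sigma$ is injective.
\end{proof}

\subsection{The Euler Series of a Map}

Assume \ax{H.1} and \ax{H.2} throughout this subsection. There is no variable $t$ by which to multiply $x$, but Proposition \ref{prop:taylor} gives a meaning to $f(w,(1+t)x)$ all the same.

Regard $f(w,x+y)$ as a map of $y$ with parameters $(w,x)$, and choose a Taylor expansion $f_k(w,x;y_1,\dots,y_k)$. The \textbf{Euler series} of $f$ is
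\[ u_f(t):=\sum_{k\ge0}f_k(w,x;x,\dots,x)\,t^k\ \in\ \F_0[[t]]. \]
By uniqueness it does not depend on the choice and is additive in $f$. Also $u_f(0)=f$, and $u_f(t)=f$ if $f$ does not depend on $x$. For an $n$-form $\rho(w,x;z_1,\dots,z_n)$ we form $u_\rho$ with $(w,z_1,\dots,z_n)$ as parameters, and write $\iota^nu_\rho$ for the result of setting every $z_i$ equal to $x$ in each coefficient.

Let $U$ be an Abelian group. We say that $u\in U[[t]]$ has \textbf{additive degree at most $d$} if
\[ \sum_{J\subseteq\{0,\dots,d\}}(-1)^{|J|}u(t_J)=0\quad\text{in } U[[t_0,\dots,t_d]],\qquad t_J:=\sum_{i\in J}t_i. \]
Such a series need not be a polynomial: $\sum_jt^{p^j}$ has additive degree at most $1$ over $\mathbb F_p$.

\begin{lemma}\label{lem:euler}
\begin{enumerate}[{\em (i)}]
\item If $f$ has additive degree at most $d$ in $x$, then $u_f$ has additive degree at most $d$.
\item If $\rho\in\F_n$, then $u_{\iota^n\rho}(t)=(1+t)^n\,\iota^nu_\rho(t)$.
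\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $Y=(y_0,\dots,y_d)$ be a variable in $A^{d+1}$, and let $\ell_J(Y)=y_J$. Since $\ell_J$ is linear, the maps $f_k(w,x;\ell_JY_1,\dots,\ell_JY_k)$ form a Taylor expansion in $Y$ of $f(w,x+\ell_JY)$. By \eqref{eq:degree} and uniqueness, for each $k$ the multilinear map
\begin{equation}\label{eq:alt}
\sum_J(-1)^{|J|}f_k(w,x;\ell_JY_1,\dots,\ell_JY_k)
\end{equation}
is zero in the $\Sigma(k)$-coinvariants. Let $e_0,\dots,e_d:A\to A^{d+1}$ be the injections. The assignment
\[ \mu\longmapsto\sum_{i_1,\dots,i_k}\mu(w,x;e_{i_1}x,\dots,e_{i_k}x)\,t_{i_1}\cdots t_{i_k} \]
is additive and $\Sigma(k)$-invariant, so it kills \eqref{eq:alt}. Now $\ell_Je_ix$ is $x$ if $i\in J$ and $0$ otherwise. Hence $\sum_J(-1)^{|J|}f_k(w,x;x,\dots,x)\,t_J^k=0$ for every $k$, as required.

(ii) Expand $\rho(w,x+y;z)$ in $y$, with parameters $(w,x,z)$. For each $m$ we have
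\[ \rho(w,x+y;z)=\sum_{k<m}\nu_k(w,x,z;y,\dots,y)+r_m(w,x,z,y;y,\dots,y), \]
where $\nu_k$ and $r_m$ are linear in each variable after the semicolon. Applying $\Lin_{z_1}\cdots\Lin_{z_n}$, we may assume that they are also linear in each $z_i$. Substitute $z_i=x+y$ for all $i$. The left side becomes $(\iota^n\rho)(w,x+y)$. Expanding by additivity, the right side becomes
\[ \sum_{J\subseteq\{1,\dots,n\}}\Big(\sum_{k<m}\nu_k(w,x,z^J;y,\dots,y)+r_m(w,x,z^J,y;y,\dots,y)\Big), \]
where $z^J_i$ is $y$ for $i\in J$ and $x$ otherwise. The term $\nu_k(w,x,z^J;y,\dots,y)$ is the diagonal in $y$ of a $(k+|J|)$-linear map with parameters $(w,x)$. The terms with $k+|J|\ge m$ and those involving $r_m$ are remainders of order $m$. So these multilinear maps, grouped by $k+|J|$, form a Taylor expansion of $(\iota^n\rho)(w,x+y)$. Setting $y=x$ gives
\[ u_{\iota^n\rho}(t)=\sum_{J}t^{|J|}\sum_k\nu_k(w,x,x,\dots,x;x,\dots,x)\,t^k=(1+t)^n\,\iota^nu_\rho(t).\qedhere \]
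\end{proof}

\subsection{Termination of Taylor Expansions}\label{sec:termination}

We now prove a statement about power series. Let $\Int\subseteq\mathbb Q[E]$ be the ring of polynomials that take integer values on $\N$, or equivalently on $\Z$. It has the $\Z$-basis $b_k=\binom Ek$, $k\ge0$; see \cite{CaCh}. Put
\[ (1+t)^E:=\sum_{k\ge0}b_kt^k\in\Int[[t]]. \]
For series $v$ and $v'$ without constant term we have $(1+v)^E(1+v')^E=(1+v+v'+vv')^E$, since this holds whenever $E$ is a natural number. Every series in $U[[t]]$ has the form $\nu\big((1+t)^E\big)$ for a unique additive map $\nu:\Int\to U$, applied to coefficients.

Let $\mathcal J_d\subseteq\Int$ be the additive subgroup generated by the coefficients of
\[ \Delta_d:=\sum_{J\subseteq\{0,\dots,d\}}(-1)^{|J|}(1+t_J)^E. \]
Then $\nu\big((1+t)^E\big)$ has additive degree at most $d$ if and only if $\nu(\mathcal J_d)=0$. The coefficient of $t_0^{a_0}\cdots t_d^{a_d}$ in $\Delta_d$ is zero if some $a_i$ is zero. Otherwise it is, up to sign,
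\begin{equation}\label{eq:generators}
\frac{|a|!}{a_0!\cdots a_d!}\,b_{|a|},\qquad |a|:=a_0+\dots+a_d.
\end{equation}

\begin{lemma}\label{lem:ideal}
\begin{enumerate}[{\em (i)}]
\item $\mathcal J_d$ is an ideal of $\Int$.
\item If $\chi:\Int\to K$ is a ring homomorphism to a field and $\chi(\mathcal J_d)=0$, then $\chi\big((1+t)^E\big)$ is a polynomial.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consider $\sum_J(-1)^{|J|}(1+v+t_J)^E$, with $v$ a new variable. The coefficient of $v^mt_0^{a_0}\cdots t_d^{a_d}$ is zero unless all $a_i\ge1$. In that case it is $\pm\binom{a_0+m}{m}$ times the generator \eqref{eq:generators} for $(a_0+m,a_1,\dots,a_d)$. So this series has coefficients in $\mathcal J_d$. Substituting $(1+v)t_i$ for each $t_i$ turns it into $(1+v)^E\Delta_d$, which therefore also has coefficients in $\mathcal J_d$. These coefficients are the products of the $b_m$ with the coefficients of $\Delta_d$.

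(ii) If $K$ has characteristic zero, then \eqref{eq:generators} gives $\chi(b_k)=0$ for all $k>d$. Suppose that $K$ has characteristic $p$, and write $k=\sum_jk_jp^j$ in base $p$. By Lucas's theorem, the congruence
\[ b_k\equiv\prod_j\binom{b_{p^j}}{k_j}\pmod p \]
holds at every natural number, and hence it holds modulo $p\,\Int$. Putting $\alpha_j=\chi(b_{p^j})$, we get
\begin{equation}\label{eq:lucas}
\chi(b_k)=\prod_j\frac{\alpha_j(\alpha_j-1)\cdots(\alpha_j-k_j+1)}{k_j!}.
\end{equation}
Take distinct indices $j_0,\dots,j_d$ and put $a_i=p^{j_i}$. The multinomial coefficient in \eqref{eq:generators} is then $1$ modulo $p$, again by Lucas's theorem. So $0=\chi(b_{|a|})=\alpha_{j_0}\cdots\alpha_{j_d}$. Hence at most $d$ of the $\alpha_j$ are nonzero, and there is an $m$ with $\alpha_j=0$ for all $j\ge m$. By \eqref{eq:lucas}, $\chi(b_k)=0$ for all $k\ge p^m$.
\end{proof}

\begin{proposition}\label{prop:arithmetic}
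Let $U$ be an Abelian group, $u\in U[[t]]$, and $h_0,h_1,\dots\in U$. Suppose that for every $n\ge0$ the series
\[ (1+t)^{-n}\Big(u-\sum_{k<n}h_k(1+t)^k\Big) \]
has finite additive degree. Then $u=\sum_{k<N}h_k(1+t)^k$ for some $N$.
\end{proposition}
\begin{proof}
Let $d_n$ bound the additive degree of the $n$th series. Let $\nu_n:\Int\to U$ be the additive map that corresponds to $u-\sum_{k<n}h_k(1+t)^k$. For $n\le N$ and $b\in\Int$ we have
\begin{equation}\label{eq:nu}
\nu_N(b)=\nu_n(b)-\sum_{n\le k<N}b(k)\,h_k.
\end{equation}
The automorphism $\kappa$ of $\Int$ given by $E\mapsto E-1$ sends $(1+t)^E$ to $(1+t)^{-1}(1+t)^E$. So the hypothesis says that $\nu_n$ vanishes on the ideal $\mathfrak a_n:=\kappa^n(\mathcal J_{d_n})$.

For a maximal ideal $\mathfrak m$ of $\Int$, let $w_{\mathfrak m}\in(\Int/\mathfrak m)[[t]]$ be the image of $(1+t)^E$. It has constant term $1$. Lemma \ref{lem:ideal}(ii), applied to the composite of $\kappa^n$ with the quotient map, shows that
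\begin{equation}\label{eq:divisible}
\mathfrak a_n\subseteq\mathfrak m\quad\Longrightarrow\quad w_{\mathfrak m}\text{ is a polynomial divisible by }(1+t)^n.
\end{equation}
A nonzero polynomial is not divisible by every power of $1+t$. So no maximal ideal contains all the $\mathfrak a_n$, and there is an $N$ with
\begin{equation}\label{eq:unit}
\mathfrak a_0+\dots+\mathfrak a_N=\Int.
\end{equation}

We claim that $\nu_N=0$. If not, the ideal $\mathfrak b=\{b:\nu_N(b\,\Int)=0\}$ is proper, and lies in a maximal ideal $\mathfrak m$. Since $\mathfrak a_N\subseteq\mathfrak b$, the polynomial $w_{\mathfrak m}$ is divisible by $(1+t)^N$. Let $\mathfrak p_k$ be the ideal of those $b$ with $b(k)=0$. If $\mathfrak p_k\subseteq\mathfrak m$, then $b\equiv b(k)$ modulo $\mathfrak m$ for all $b$, and so $w_{\mathfrak m}=(1+t)^k$. Hence $\mathfrak p_k\not\subseteq\mathfrak m$ for $k<N$. On the other hand, for each $n\le N$, equation \eqref{eq:nu} shows that $\nu_N$ vanishes on the product ideal $\mathfrak a_n\mathfrak p_n\mathfrak p_{n+1}\cdots\mathfrak p_{N-1}$. This product therefore lies in $\mathfrak m$. As $\mathfrak m$ is prime, $\mathfrak a_n\subseteq\mathfrak m$ for all $n\le N$, contradicting \eqref{eq:unit}.
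\end{proof}

\begin{thm}\label{thm:hadamard}
In a Cartesian differential category with negatives that satisfies \ax{FD}, \ax{H.1} and \ax{H.2}, the map
\[ \sigma:\bigoplus_{n\ge0}(\M_n)_{\Sigma(n)}\longrightarrow\F_0 \]
is an isomorphism for all $C$, $A$, $B$.
\end{thm}
\begin{proof}
Injectivity is part of Proposition \ref{prop:taylor}. Let $f\in\F_0$ have a Taylor expansion $(\mu_k)$ with remainders $\rho_n$, and put $h_k=\iota^k\mu_k$. Since $\mu_k$ does not depend on $x$, Lemma \ref{lem:euler}(ii) gives $u_{h_k}=h_k(1+t)^k$. Taking Euler series in \eqref{eq:taylor} and using the same lemma, we obtain
\[ (1+t)^{-n}\Big(u_f-\sum_{k<n}h_k(1+t)^k\Big)=\iota^nu_{\rho_n}. \]
By \ax{FD}, the map $\rho_n$ has finite additive degree in $x$. So $u_{\rho_n}$ has finite additive degree by Lemma \ref{lem:euler}(i), and so does $\iota^nu_{\rho_n}$, because substitution is additive. Proposition \ref{prop:arithmetic} gives $u_f=\sum_{k<N}h_k(1+t)^k$ for some $N$. Setting $t=0$ yields $f=\sum_{k<N}\iota^k\mu_k$.
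\end{proof}

\subsection{Taylor Coefficients and the Poincar\'e Axioms}

We turn to the second comparison map $\tau$, for which no arithmetic is needed. Recall that the \textbf{norm} $U_{\Sigma(n)}\to U^{\Sigma(n)}$ sends $[u]$ to $\sum_g gu$.

\begin{lemma}\label{lem:tau}
\begin{enumerate}[{\em (i)}]
\item If $f$ has additive degree at most $d$ in $x$, then $\partial^{d+1}f=0$.
\item If $\rho\in\F_n$ and $k<n$, then $\tau_k(\iota^n\rho)=0$.
\item The composite $\tau\circ\sigma$ is the direct sum of the norms $(\M_n)_{\Sigma(n)}\to\M_n^{\Sigma(n)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Apply $\Lin_{y_0}\cdots\Lin_{y_d}$ to \eqref{eq:degree}. Each term with $J\ne\{0,\dots,d\}$ omits some $y_i$ and is killed. The remaining term gives $\pm\partial^{d+1}f$ by Lemma \ref{lem:lin}(iii).

(ii), (iii) By the chain rule, the $k$th derivative of $\rho(w,x;x,\dots,x)$ is a sum of terms in which each $y_i$ either differentiates the base variable or replaces one of the $n$ linear copies of $x$, each copy being replaced at most once. At $x=0$, only terms in which all $n$ copies are replaced survive. This proves (ii). If $\rho\in\M_n$, no $y_i$ can differentiate the base variable. The surviving terms then correspond to the bijections $\{1,\dots,k\}\to\{1,\dots,n\}$, which proves (iii).
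\end{proof}

\begin{thm}\label{thm:poincare}
Suppose that \ax{P.1} holds and that every map $f$ satisfies $\partial^nf=0$ for some $n$, as is the case under \ax{FD}. Then:
\begin{enumerate}[{\em (i)}]
\item $\tau$ is injective and takes values in $\bigoplus_n\M_n^{\Sigma(n)}$.
\item If \ax{P.2} holds, the image of $\tau$ is the whole direct sum.
\item If \ax{H.1} holds, $\sigma$ is surjective.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The sequence $\tau f$ is finitely supported by hypothesis. Suppose that $\tau f=0$. If $\partial^{k+1}f=0$, then \ax{P.1}, with the $y_i$ among the parameters, gives $\partial^kf=(\partial^kf)|_0=0$. By descending induction, $f=0$.

(ii) Let $\mu\in\M_n^{\Sigma(n)}$. Put $\omega_{n+1}=0$ and $\omega_n=\mu$, so that $\partial\omega_n=\omega_{n+1}$. For $k=n-1,\dots,0$ we construct a symmetric $\omega_k\in\F_k$ with
\[ \partial\omega_k=\omega_{k+1},\qquad \omega_k|_0=0. \]
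Regard $\omega_{k+1}$ as a $1$-form with parameters $(w,y_1,\dots,y_k)$. Its derivative $\omega_{k+2}$ is symmetric. So \ax{P.2} supplies a map with derivative $\omega_{k+1}$, and subtracting its value at $x=0$ gives a solution $\omega_k$ of the two equations. The solution is unique by \ax{P.1}. Permuting $y_1,\dots,y_k$ or applying some $\Lin_{y_i}$ gives another solution, so $\omega_k$ is a symmetric $k$-form. Now $\tau_n\omega_0=\mu$, and $\tau_k\omega_0=0$ for $k\ne n$.

(iii) Choose $n$ with $\partial^nf=0$, and write $f$ as in \eqref{eq:taylor}. For $k<n$ we have $\tau_k(\iota^n\rho_n)=0$ by Lemma \ref{lem:tau}(ii). For $k\ge n$, the map $\tau_k$ kills $f$, and it kills each $\iota^j\mu_j$ with $j<n$ by Lemma \ref{lem:tau}(iii). So $\tau(\iota^n\rho_n)=0$, and $\iota^n\rho_n=0$ by (i).
\end{proof}

\section{Recognizing the Algebras over an Operad}\label{sec:recognition}

We now attach an operad to every differential theory and check the axioms for the three theories of an operad. The recognition theorems then follow from Section \ref{sec:taylor}, first for theories and then for tangent categories.

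\subsection{The Operad of a Differential Theory}

For a differential theory $\LL$, let $\P_\LL(n)$ be the group of maps $G^n\to G$ that are linear in each of the $n$ variables. These maps are closed under substitution by the chain rule, and they are additive in each variable. So $\P_\LL$ is an operad over $\Z$. For the same reasons, and because $\D$ is the sum of the partial derivatives, the formula
\[ (\mu;x_{i_1},\dots,x_{i_n})\longmapsto\mu(x_{i_1},\dots,x_{i_n}) \]
defines a morphism of differential theories
\[ \sigma:\P_\LL\Poly\longrightarrow\LL. \]
Multi-additivity identifies $\M_n(G^0,G^a,G)$ with $\P_\LL(n)\otimes(\Z^a)^{\otimes n}$. On homsets, this morphism is therefore the map $\sigma$ of Section \ref{sec:taylor}, with trivial parameters.

The ground ring is recorded by one further piece of data. An \textbf{$R$-linear structure} on $\LL$ is a ring homomorphism $R\to\P_\LL(1)$ such that
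\[ \D[f](x,ry)=r\,\D[f](x,y) \]
for all maps $f$ and all $r\in R$, where $r$ acts diagonally on powers of $G$. This makes $\LL$ an $R$-linear Cartesian differential category in the sense of \cite{GL}. A multilinear map is its own partial derivative in each variable, so it commutes with the scalars in each variable. Hence $\P_\LL$ is then an operad over $R$. Conversely, if $\P$ is an operad over $R$, then $\P\Poly$ has an $R$-linear structure.

\subsection{The Three Differential Theories of an Operad}

Let $\P$ be an operad and $V=\Z^a$. We regard an element of $\P(n)\otimes V^{\otimes n}$ as a \textbf{formal multilinear map} $(G^a)^n\to G$. The basic tensor $\mu\otimes e_{i_1}\otimes\dots\otimes e_{i_n}$ stands for $(v_1,\dots,v_n)\mapsto\mu(v_1^{i_1},\dots,v_n^{i_n})$, where superscripts denote coordinates. Maps to $G^b$ are $b$-tuples of these, and they are composed using the operad structure.

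Suppose that $\P$ is \textbf{reduced}, that is, $\P(0)=0$. Define $\Gamma\P\Poly$ by letting a map $G^a\to G^b$ be a finitely supported sequence $f=(f_n)_{n\ge1}$ of symmetric formal multilinear maps $f_n:(G^a)^n\to G^b$. The maps $G^a\to G$ thus form the group
\[ \Gamma(\P,V)=\bigoplus_{n\ge1}\big(\P(n)\otimes V^{\otimes n}\big)^{\Sigma(n)}. \]
Composition and differentiation are defined by
\begin{align}
(g\circ f)_n(v_1,\dots,v_n)&=\sum_{J_1|\cdots|J_k}g_k\big(f_{|J_1|}(v|_{J_1}),\dots,f_{|J_k|}(v|_{J_k})\big),\label{eq:gammacomp}\\
\D[f]_n\big((v_1,v_1'),\dots,(v_n,v_n')\big)&=\sum_{i=1}^nf_n(v_1,\dots,v_i',\dots,v_n).\label{eq:gammader}
\end{align}
These formulas are modelled on the Fa\`a di Bruno construction \cite{CS,GL}.

\begin{lemma}
$\Gamma\P\Poly$ is a reduced differential theory.
\end{lemma}
\begin{proof}
Both bracketings of a triple composite are sums over pairs of partitions, one refining the other, and the terms agree. Integer matrices, placed in degree $n=1$, give the identities and projections. Precomposition with a matrix acts on each argument of $f_n$, and postcomposition acts on its value. Since \eqref{eq:gammacomp} is additive in $g$, we obtain a Cartesian left additive category with negatives. It is reduced because there is no component of degree $0$.

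Axioms \ax{CD.1} to \ax{CD.4} are immediate from \eqref{eq:gammader}. Each side of the chain rule \ax{CD.5} is the sum \eqref{eq:gammacomp}, taken over partitions with one marked element $i$, with $v_i$ replaced by $v'_i$. Lastly, $\D[\D[f]]_n$ sends the arguments $(v_i,v_i',v_i'',v_i''')_i$ to
\[ \sum_{i\ne j}f_n(\dots,v_i',\dots,v_j'',\dots)+\sum_if_n(\dots,v_i''',\dots), \]
which gives \ax{CD.6} and \ax{CD.7}.
\end{proof}

When $\P$ is an operad over a field, \eqref{eq:gammacomp} is the multiplication of Fresse's monad $\Gamma(\P)$, written on finite-dimensional spaces; see \cite[Section 1.1.18]{Fre00} and \cite[Appendix A]{Iko20}. That monad is finitary, so the algebras of $\Gamma\P\Poly$ are the \textbf{divided power $\P$-algebras}. Over an arbitrary ring we take this as the definition, and we denote their category by $\Alg_{\Gamma\P}$. The differential structure in the commutative case is due to Ikonicoff and Lemay \cite{IL}.

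\begin{proposition}\label{prop:necessity}
\begin{enumerate}[{\em (i)}]
\item For every operad $\P$, the theory $\P\Poly$ satisfies \ax{FD}, \ax{H.1} and \ax{H.2}, and its operad is $\P$.
\item For every reduced operad $\P$, the theory $\Gamma\P\Poly$ satisfies \ax{FD}, \ax{P.1} and \ax{P.2}, and its operad is $\P$. In this theory $\tau_nf=f_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
It suffices to consider maps to $G$. In either theory, let $f$ be concentrated in tensor degree $n$. Then $f(x+y_J)$ is computed by substituting $x+y_J$ into each argument of a formal $n$-linear map. Take $d=n$ in \eqref{eq:degree} and expand. Every term omits one of $y_0,\dots,y_n$, and so cancels in the alternating sum. This proves \ax{FD}.

In both theories the maps are graded by their degree in each variable, and $\Lin_y$ is the projection onto the part of degree one in $y$. The part of $\Sc(\P,\Z^n)$ or $\Gamma(\P,\Z^n)$ of degree one in every variable is a copy of $\P(n)$. Substitution of such elements is the composition of $\P$. For $\Gamma\P\Poly$ this is because, on evaluating \eqref{eq:gammacomp} at the standard basis vectors, only one partition contributes. So both theories have operad $\P$.

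Let $C=G^c$ and $A=G^a$, and put $W=\Z^c$ and $V=\Z^a$. Consider the $\Sigma(n)$-modules
\[ Q_n=\bigoplus_m\big(\P(m+n)\otimes W^{\otimes m}\big)_{\Sigma(m)}\otimes V^{\otimes n},\qquad
Q'_n=\bigoplus_m\big(\P(m+n)\otimes W^{\otimes m}\big)^{\Sigma(m)}\otimes V^{\otimes n}. \]
In a $j$-form with $n$ factors from copies of $V$, place $y_1$ in the last of these $n$ positions, $y_2$ in the one before it, and so on, with $x$ in the first $n-j$ positions. The grading gives
\[ \F_j=\bigoplus_{n\ge j}(Q_n)_{\Sigma(n-j)}\ \text{ in }\P\Poly,\qquad\quad \F_j=\bigoplus_{n\ge j}(Q'_n)^{\Sigma(n-j)}\ \text{ in }\Gamma\P\Poly. \]
In the first case $\iota$ is the canonical projection of coinvariants. In the second, $\partial$ is the canonical inclusion of invariants by \eqref{eq:gammader}, and it kills the summand $n=j$. In both cases $\theta$ acts on $\F_2$ by the transposition $(n-1\ \ n)$, and $\M_j$ is the summand $n=j$. In particular $\tau_nf=f_n$ in $\Gamma\P\Poly$.

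For $n\ge2$, the group $\Sigma(n)$ is generated by $\Sigma(n-1)$ and $(n-1\ \ n)$. Hence the sequences
\begin{gather*}
(Q_n)_{\Sigma(n-2)}\xrightarrow{\ 1-\theta\ }(Q_n)_{\Sigma(n-1)}\longrightarrow(Q_n)_{\Sigma(n)}\longrightarrow0,\\
0\longrightarrow(Q'_n)^{\Sigma(n)}\longrightarrow(Q'_n)^{\Sigma(n-1)}\xrightarrow{\ 1-\theta\ }(Q'_n)^{\Sigma(n-2)}
\end{gather*}
are exact. For $n=1$ the projection and the inclusion are identities. This proves the remaining axioms.
\end{proof}

By Lemma \ref{lem:tau}(iii), the morphism $\sigma:\P\Poly\to\Gamma\P\Poly$ is the norm. Define $\Lambda\P\Poly$ to be its image, and write $\Alg_{\Lambda\P}$ for the algebras of this theory. Over a field it corresponds to the monad $\Lambda(\P)$ of \cite{Fre00}.

\begin{lemma}\label{lem:lambda}
$\Lambda\P\Poly$ is reduced, satisfies \ax{FD}, \ax{H.1} and \ax{P.1}, and has operad $\P$.
\end{lemma}
\begin{proof}
Being reduced, \ax{FD} and \ax{P.1} pass to subtheories, and the norm is bijective on multilinear maps. If $f|_0=0$, lift $f$ to a map $\tilde f$ of $\P\Poly$, apply \ax{H.1} to $\tilde f-\tilde f|_0$, and take the image.
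\end{proof}

\subsection{Recognizing Cartesian Differential Categories}

\begin{thm}\label{thm:theories}
Let $\LL$ be a differential theory.
\begin{enumerate}[{\em (i)}]
\item $\LL\cong\P\Poly$ for some operad $\P$ if and only if $\LL$ satisfies \ax{FD}, \ax{H.1} and \ax{H.2}.
\item $\LL\cong\Gamma\P\Poly$ for some reduced operad $\P$ if and only if $\LL$ is reduced and satisfies \ax{FD}, \ax{P.1} and \ax{P.2}.
\item $\LL\cong\Lambda\P\Poly$ for some reduced operad $\P$ if and only if $\LL$ is reduced and satisfies \ax{FD}, \ax{H.1} and \ax{P.1}.
\end{enumerate}
In each case $\P\cong\P_\LL$.
\end{thm}
\begin{proof}
Necessity and the last assertion are Proposition \ref{prop:necessity} and Lemma \ref{lem:lambda}. Under the hypotheses of (i), the morphism $\sigma:\P_\LL\Poly\to\LL$ is an isomorphism by Theorem \ref{thm:hadamard}.

Now let $\LL$ be reduced and satisfy \ax{FD}. We claim that $f\mapsto(\tau_nf)_{n\geq 1}$ is a morphism of differential theories $\tau:\LL\to\Gamma\P_\LL\Poly$. The sequence is finitely supported by Lemma \ref{lem:tau}(i), and sums and projections are clearly preserved. Every map of $\LL$ satisfies $f(0)=0$, so \eqref{eq:faa} at $x=0$ is \eqref{eq:gammacomp}. By induction on $n$, the $n$th derivative of $\D[f]$ at $(x,y)$ in the directions $(v_i,v_i')$ is
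\[ \partial^{n+1}f(x;y,v_1,\dots,v_n)+\sum_i\partial^nf(x;v_1,\dots,v_i',\dots,v_n). \]
At $(x,y)=(0,0)$ this is \eqref{eq:gammader}, which proves the claim.

Under the hypotheses of (ii), $\tau$ is an isomorphism by Theorem \ref{thm:poincare}. Under those of (iii), the same theorem shows that $\tau$ is injective and $\sigma$ is surjective. As $\tau\circ\sigma$ is the norm, $\tau$ then identifies $\LL$ with $\Lambda\P_\LL\Poly$.
\end{proof}

The tangent structures of \cite{ILL} are obtained from a coCartesian differential monad $\Sc(\P,-)$ on the category $\Mod_R$ of $R$-modules \cite[Theorem 4.1.1]{ILL}. We can also recognize these monads. For any coCartesian differential monad $(\Sc,\mu,\eta,\partial)$ on $\Mod_R$, the modules $R^n$ span a differential theory $\LL_\Sc$ in the opposite of the Kleisli category, whose maps $G^n\to G$ are the elements of $\Sc(R^n)$.

\begin{corollary}\label{cor:monad}
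A coCartesian differential monad $\Sc$ on $\Mod_R$ is isomorphic to that of an operad over $R$ if and only if $\Sc$ preserves sifted colimits, the map $r\mapsto\eta_R(r)$ is an $R$-linear structure on $\LL_\Sc$, and $\LL_\Sc$ satisfies \ax{FD}, \ax{H.1} and \ax{H.2}.
\end{corollary}
\begin{proof}
The conditions are necessary by Proposition \ref{prop:necessity} and because tensor powers preserve sifted colimits. Conversely, let $\P$ be the operad of $\LL_\Sc$, which is an operad over $R$. Theorem \ref{thm:theories} gives bijections $\Sc(\P,R^n)\to\Sc(R^n)$ compatible with sums, $\eta$, $\partial$ and Kleisli composition. In particular they are $R$-linear and natural in $R^n$. Since $\Mod_R$ is the free completion of the $R^n$ under sifted colimits, they extend to a natural isomorphism $\Sc(\P,-)\cong\Sc$. Its compatibility with the structure maps can be tested on the $R^n$, and only the multiplication remains. Every element of $\Sc\Sc(R^n)$ comes from $\Sc(R^m)$ along some map $R^m\to\Sc(R^n)$, and similarly for $\Sc(\P,-)$. On such elements the multiplication is Kleisli composition.
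\end{proof}

\subsection{Recognizing Tangent Categories}

\begin{lemma}\label{lem:intrinsic}
Let $\X$ be an affine tangent category. If one of the five axioms holds in $\LL_G$ for one coordinate object $G$, then it holds for every coordinate object. Moreover, $\LL_G$ is reduced if and only if $\X$ has a zero object.
\end{lemma}
\begin{proof}
Let $G'$ be another coordinate object. By Lemma \ref{lem:retract}, each power of $G'$ is a retract of a power of $G$ by linear maps, which we denote uniformly by $i$ and $r$. Extend a form $\rho$ of $\LL_{G'}$ to the form $i\,\rho(rw,rx;ry_1,\dots,ry_n)$ of $\LL_G$, and define restriction by interchanging $i$ and $r$. Extension followed by restriction is the identity. Since $i$ and $r$ are linear, both operations commute with sums, $\iota$, $\partial$, $\theta$ and evaluation at $x=0$, and they preserve bounds on the additive degree. So each axiom for $\LL_{G'}$ follows by extending, applying the axiom in $\LL_G$, and restricting.

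The initial $\LL_G$-algebra is the set of maps $G^0\to G$. It is terminal exactly when it has one element, which proves the last assertion.
\end{proof}

We may therefore say that $\X$ itself satisfies an axiom. This is invariant under equivalence of tangent categories, because an equivalence preserves coordinate objects and their theories. Write $\P_G$ for the operad of $\LL_G$.

\begin{thm}\label{thm:main}
Let $\X$ be a Cartesian Rosick\'y tangent category.
\begin{enumerate}[{\em (i)}]
\item $\X\simeq\Alg_\P^{op}$ for some operad $\P$ if and only if $\X$ is affine and satisfies \ax{FD}, \ax{H.1} and \ax{H.2}.
\item $\X\simeq\Alg_{\Gamma\P}^{op}$ for some reduced operad $\P$ if and only if $\X$ is affine, has a zero object, and satisfies \ax{FD}, \ax{P.1} and \ax{P.2}.
\item $\X\simeq\Alg_{\Lambda\P}^{op}$ for some reduced operad $\P$ if and only if $\X$ is affine, has a zero object, and satisfies \ax{FD}, \ax{H.1} and \ax{P.1}.
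\end{enumerate}
In each case one may take $\P=\P_G$ for any coordinate object $G$. In \textup{(i)}, the operad can be taken over a given commutative ring $R$ if and only if some $\LL_G$ has an $R$-linear structure.
\end{thm}
\begin{proof}
If $\X$ has one of the three forms, then by Proposition \ref{prop:affine}(i) it is affine and has a coordinate object whose theory is $\P\Poly$, $\Gamma\P\Poly$ or $\Lambda\P\Poly$. The conditions hold by Theorem \ref{thm:theories} and Lemma \ref{lem:intrinsic}. Conversely, suppose that they hold, and let $G$ be any coordinate object. Then $\X\simeq\Alg_{\LL_G}^{op}$ by Proposition \ref{prop:affine}(ii), and Theorem \ref{thm:theories} identifies $\LL_G$ with the corresponding theory of $\P_G$.

An $R$-linear structure on $\LL_G$ makes $\P_G$ an operad over $R$, and by Example \ref{ex:poly} this does not change the tangent category. Conversely, an operad over $R$ gives an $R$-linear structure on its theory.
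\end{proof}

We call $\X$ \textbf{operadic} if it satisfies (i). Since passing to the adjoint tangent structure is an involution, the other half of the question of \cite{ILL} follows at once.

\begin{corollary}\label{cor:algebraic}
A tangent category $(\mathbb Y,\T)$ is equivalent to $\Alg_\P$ with the semi-direct product tangent structure, for some operad $\P$, if and only if it has adjoint tangent structure and $(\mathbb Y^{op},\T^\circ)$ is an affine Cartesian Rosick\'y tangent category satisfying \ax{FD}, \ax{H.1} and \ax{H.2}.
\end{corollary}

It remains to say how far the operad is unique. Let $\mathrm{Mat}_n(\P)$ be the operad of formal multilinear maps $(G^n)^k\to G^n$. This is the matrix operad of Kapranov and Manin, who showed that its category of algebras is equivalent to that of $\P$ \cite{KM}. For an idempotent $e\in\mathrm{Mat}_n(\P(1))$, the operations $\mu$ with $\mu=e\circ\mu(e,\dots,e)$ form an operad $e\,\mathrm{Mat}_n(\P)\,e$ with unit $e$. Recall that $e$ is \textbf{full} if it generates the unit two-sided ideal.

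\begin{corollary}\label{cor:morita}
The tangent categories $\Alg_\P^{op}$ and $\Alg_\Q^{op}$ are equivalent if and only if $\Q\cong e\,\mathrm{Mat}_n(\P)\,e$, as operads over $\Z$, for some $n$ and some full idempotent $e$.
\end{corollary}
\begin{proof}
Let $G$ be the standard coordinate object of $\X=\Alg_\P^{op}$. An equivalence provides a coordinate object $G'$ of $\X$ with operad $\Q$. Take $i$ and $r$ as in Lemma \ref{lem:retract} and put $e=i\circ r$. Extension and restriction identify $\Q$ with $e\,\mathrm{Mat}_n(\P)\,e$. By the same lemma, $G$ is a linear retract of a power of $G'$. So $1_G$ is a sum of linear maps that factor through $e$, which says that $e$ is full.

Conversely, split a full idempotent $e:G^n\to G^n$ in $\X$. Being linear, $e$ commutes with the differential object structure of $G^n$. So its image $G'$ is a differential object for which the splitting maps are linear. The functor $\X(-,G')$ is a retract of $\X(-,G)^n$, so it preserves sifted colimits. By fullness, $\X(-,G)$ is a retract of a finite power of $\X(-,G')$, so the latter reflects isomorphisms. Thus $G'$ is a coordinate object with operad $e\,\mathrm{Mat}_n(\P)\,e$, and Theorem \ref{thm:main} applies.
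\end{proof}

\subsection{Characteristic Zero and Uncountable Fields}

With rational scalars the norm is invertible, and the criterion simplifies.

\begin{corollary}\label{cor:rational}
Let $\X$ be affine, with a coordinate object $G$ such that $\LL_G$ has a $\mathbb Q$-linear structure. The following are equivalent:
\begin{enumerate}[{\em (i)}]
\item $\X$ is operadic;
\item $\X$ satisfies \ax{FD} and \ax{P.1};
\item $\X$ satisfies \ax{P.1}, and every map $f$ of $\LL_G$ has $\partial^nf=0$ for some $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each $\M_n$ is a rational vector space, so $\tau\circ\sigma$ is a bijection onto $\bigoplus_n\M_n^{\Sigma(n)}$. If (i) holds, then \ax{FD} holds and $\sigma$ is bijective for all parameters, so $\tau$ is injective. If $\partial f=0$, then $\tau(f-f|_0)=0$, and hence $f=f|_0$. This proves (ii). Lemma \ref{lem:tau}(i) shows that (ii) implies (iii). If (iii) holds, then $\tau$ is injective with values in the direct sum by Theorem \ref{thm:poincare}(i). So $\sigma$ is bijective and $\LL_G\cong\P_G\Poly$.
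\end{proof}

Over a large field, \ax{FD} follows from a bound on dimensions. The proof is the classical differencing argument for functional equations of Darmois--Skitovich type.

\begin{proposition}\label{prop:auto}
Let $\X$ be affine, with a coordinate object $G$ such that $\LL_G$ is linear over a field $K$. If $\dim_K\X(G^n,G)<|K|$ for all $n$, then $\X$ satisfies \ax{FD}. Hence such an $\X$ is operadic if and only if it satisfies \ax{H.1} and \ax{H.2}. If $K$ has characteristic zero, it is operadic if and only if it satisfies \ax{P.1}.
\end{proposition}
\begin{proof}
Let $f:G^n\to G$. The family $f(x+\lambda y)$, $\lambda\in K$, is linearly dependent in $\X(G^{2n},G)$. So
\[ \sum_{i=0}^m\gamma_if(x+\lambda_iy)=0 \]
with distinct $\lambda_i$ and $\gamma_0\ne0$. For $j=1,\dots,m$, apply the operator that sends $g(x,y)$ to $g(x,y)-g(x-\lambda_jh_j,y+h_j)$, with $h_j$ a new variable. These operators commute, and the $j$th kills the term $i=j$. We are left with
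\[ \sum_{J\subseteq\{1,\dots,m\}}(-1)^{|J|}f\Big(x+\lambda_0y+\sum_{j\in J}(\lambda_0-\lambda_j)h_j\Big)=0. \]
Setting $y=0$ and rescaling each $h_j$ shows that $f$ has finite additive degree. The last two assertions follow from Theorem \ref{thm:main} and Corollary \ref{cor:rational}.
\end{proof}

For example, an affine tangent category over $\mathbb C$ in which each $\X(G^n,G)$ has countable dimension is operadic as soon as maps with zero partial derivative are constant in that variable.

\subsection{Examples}\label{sec:examples}

Each theory $\LL$ below gives an affine tangent category $\Alg_\LL^{op}$. The first three examples show that none of the axioms in Theorem \ref{thm:main}(i) follows from the other two.

\begin{example}
Formal power series over $\mathbb F_p$ without constant term form a differential theory \cite{IL}. It satisfies \ax{H.1} and \ax{H.2}, because the Koszul complex of the regular sequence $x_1,\dots,x_a$ in $\mathbb F_p[[w,x]]$ is exact in positive degrees. Its multilinear maps are polynomials, so $\sigma$ is not surjective, and \ax{FD} fails. Yet every series $f$ in $a$ variables has $\partial^nf=0$ for $n>a(p-1)$. So in positive characteristic, finite differences cannot be replaced by derivatives in \ax{FD}.
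\end{example}

\begin{example}
Consider the theory of modules over $\Z[\varphi]$, whose maps are matrices $f(\varphi)$, with the derivative $\D[f](x,y)=f(0)y$. All maps are additive, so \ax{FD} holds. The $1$-forms are integer matrices applied to $y$, so $\iota$ is injective on $\F_1$ and \ax{H.2} holds. The map $\varphi$ violates \ax{H.1}. Hence this tangent category is not operadic, although its underlying category is operadic for the biproduct tangent structure.
\end{example}

\begin{example}
Let $K$ be a field of characteristic $2$, and consider Lie algebras over $K$ in the usual sense, with $[x,x]=0$. They are closed under $\mathfrak g\mapsto\mathfrak g\ltimes\mathfrak g$, so the derivative of $\Lie\Poly$ descends to their theory. As a quotient of $\Lie\Poly$, this theory satisfies \ax{FD} and \ax{H.1}. The $1$-form $\omega(x;y)=[x,y]$ has $\iota\omega=0$. The component of degree two of any $2$-form $\beta(x;y,z)$ is $\lambda[y,z]$ for some $\lambda\in K$. So that of $\iota(1-\theta)\beta$ is $-2\lambda[x,y]=0$, and \ax{H.2} fails. Therefore no operad, over any ring, has this tangent category.
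\end{example}

\begin{example}
The algebras of the theory of smooth maps $\mathbb R^m\to\mathbb R^n$ are the $\mathcal C^\infty$-rings. The operad of this theory is $\Com$ over $\mathbb R$, and $\sigma$ is the inclusion of the polynomials. The exponential function has infinite additive degree, so the tangent category is not operadic.
\end{example}

\begin{example}
Let $\P$ be reduced. By Theorems \ref{thm:hadamard} and \ref{thm:main}, $\Alg_{\Gamma\P}^{op}$ is operadic if and only if the norm $\P\Poly\to\Gamma\P\Poly$ is bijective, and $\Alg_{\Lambda\P}^{op}$ is operadic if and only if the norm is injective. Work over a field of characteristic $p$, with the non-unital versions of $\Ass$ and $\Com$. For $\Ass$ the symmetric groups act freely on a basis, and the three theories coincide. For $\Com$ the norm sends $x^n$ to $n!$ times the $n$th divided power. So neither divided power algebras nor commutative algebras with $x^p=0$ give an operadic tangent category. For $\Lie$, the divided power algebras are the restricted Lie algebras \cite[Theorem 1.2.5]{Fre00}. The operation $x^{[p]}$ is not a Lie polynomial in $x$, so their tangent category is not operadic either. It is instead of the kind described by Theorem \ref{thm:main}(ii).
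\end{example}

\section{Future Work}\label{sec:future}

We end with some questions that the results above leave open.

\begin{enumerate}[{\em (i)}]
\item By Proposition \ref{prop:taylor}, every theory satisfying \ax{H.1} and \ax{H.2} contains the theory of its operad. For $\Com$, the extensions include smooth functions and formal power series, and they are close to the Fermat theories of \cite{DK}. What are the corresponding extensions of $\Ass$ and $\Lie$? They are natural candidates for smooth or analytic geometry over an operad.

\item Theorem \ref{thm:poincare} allows constants, but Theorem \ref{thm:main}(ii) does not, because the sum \eqref{eq:gammacomp} uses $f(0)=0$. Which structure on the multilinear maps classifies the theories that satisfy \ax{FD}, \ax{P.1} and \ax{P.2} without being reduced?

\item Subtraction is used in the definition of additive degree, in \ax{H.2}, and throughout Section \ref{sec:termination}. A recognition theorem for operads in commutative monoids, among tangent categories without negatives, would need a different finiteness condition.

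\item It is natural to look for a version of Theorem \ref{thm:main} for the tangent $\infty$-categories of \cite{BBC} and operads in spectra. There the Koszul and de Rham sequences should be replaced by full resolutions, computing homotopy orbits and homotopy fixed points respectively.
\end{enumerate}

\end{document}
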